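# Difference-in-Differences with More Factors than Time Periods

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks how many unobserved factors a short panel can contain before treatment effects cease to be identified. The outcome and $m$ covariates, all of which may respond to treatment, share $p$ factors and $q$ loadings, and the errors need only have mean zero. With $T_0$ pre-treatment periods and $G$ control groups, the average effect on the treated is generically identified if $p/(G-q)+q/(T_0-p)<m+1$. This condition is close to necessary, and when factors are many we find the exact threshold. The number of factors in the outcome can therefore exceed both $T_0$ and $G$. We provide $\sqrt N$-consistent and asymptotically normal estimators, including closed-form ones that require neither $p$ nor $q$. We also show that any factor model that is insensitive to functional form is of the type considered. In that case the estimators deliver the entire counterfactual distribution.

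## 1 Introduction

Interactive effects are the leading way of relaxing parallel trends in difference-in-differences. They come with an awkward restriction. The researcher does not know how many factors there are, but must assume that they are few, and the shorter the panel the stronger this assumption becomes.

Callaway and Karami (2023), Callaway and Tsyawo (2023), and Brown and Butts (2025) obtain fixed-$T$ estimators of the average treatment effect on the treated (ATT) from instruments or adoption cohorts. Brown, Butts and Westerlund (2023), henceforth BBW, use the common correlated effects (CCE) approach of Pesaran (2006), which exploits that the outcome and the covariates share their *factors*. All these methods need at least as many pre-treatment periods as factors. Synthetic control with several outcomes exploits instead that variables share their *loadings* (Tian, Lee and Panchenko, 2023; Sun, Ben-Michael and Feller, 2023). It needs at least as many control groups as factors. Ishimaru (2026) permits nonlinear heterogeneity, but restricts serial dependence.

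We allow both kinds of sharing at once, with $p$ shared factors and $q$ shared loadings, so that the outcome has $p+q$ factors. There are three contributions.

First, we locate the limit of identification. With $m$ covariates, $T_0$ pre-treatment periods and $G$ control groups, the ATT is generically identified if
$$
\frac{p}{G-q}+\frac{q}{T_0-p}<m+1. \tag{1}
$$
For $q=0$ and $G=1$ equality is also allowed, which gives the CCE condition $p\le m+1$. In general $p+q$ can be as large as $T_0+G-2$. When factors are many, we obtain the exact threshold.

Second, we give closed-form estimators that do not require $p$ or $q$. The main one averages a random *matrix* of transformations of the data. It satisfies the analogue of the CCE rank condition with probability one, provided that the treated group and the treatment period bring no new factors.

Third, we show that the model is forced on anyone who wants a factor structure that does not depend on the scale of the data. This extends the characterization of Roth and Sant'Anna (2023) from parallel trends to interactive effects.

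Additive row and column factors appear in work on high-dimensional matrix time series (Yuan et al., 2023). Our estimates have the double-weighted form of Arkhangelsky et al. (2021), with different weights. The proofs use a lemma of Flanders (1962) and results on non-commutative rank (Fortin and Reutenauer, 2004; Derksen and Makam, 2017). The dimension counts follow the method of Schofield (1992). Reineke (2022) applies it to determine when a generic tuple of matrices has a decomposition like ours. Our question is when the decomposition determines a missing entry.

Section 2 sets out the model and Section 3 the estimators. Section 4 states the main results, Section 5 illustrates them, and Section 6 concludes. Proofs are in the appendix.

## 2 The model

We observe $z_{i,t}=[y_{i,t},x_{i,t}']'\in\mathbb R^{m+1}$ for $i=1,\dots,N$ and $t=1,\dots,T$, where $T=T_0+1$. Unit $i$ belongs to group $g_i\in\{0,\dots,G\}$, such as a region, an industry or an adoption cohort. Group 0 is treated in period $T$ and the others are controls. Under staggered adoption, the results apply to each cohort and date separately.

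Let $z_{i,t}(\infty)$ be the untreated potential value. It equals $z_{i,t}$ unless $g_i=0$ and $t=T$. The effects of treatment on the outcome and the covariates are unrestricted.

Let $\mathcal H$ be either $\mathcal H_{\rm lin}$, the linear functions of $z$, or $\mathcal H_{\rm all}$, the bounded measurable functions. For $h\in\mathcal H$, define
$$
\mu_{g,t}(h)=\mathbb E[h(z_{i,t}(\infty))\mid g_i=g],\qquad \Delta(h)=\mathbb E[h(z_{i,T})\mid g_i=0]-\mu_{0,T}(h).
$$
The ATT is $\Delta(y)$. The only unobserved mean is $\mu_{0,T}$. The model is
$$
h(z_{i,t}(\infty))=\alpha_i(h)'f_t+\gamma_i'\phi_t(h)+\varepsilon_{i,t}(h),\qquad \mathbb E[\varepsilon_{i,t}(h)\mid g_i]=0, \tag{2}
$$
for all $h\in\mathcal H$. We condition on $f_t$ and $\phi_t$. The $p$-vector $f_t$ contains common shocks, to which each variable has its own exposure. The $q$-vector $\gamma_i$ contains unit characteristics, whose returns follow a different path for each variable. Serial dependence and heteroskedasticity are unrestricted.

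The model of BBW is the case $\mathcal H=\mathcal H_{\rm lin}$ and $q=0$. From the point of view of CCE, (2) has $p+(m+1)q$ factors.

To motivate the case $\mathcal H=\mathcal H_{\rm all}$, start from a fully nonparametric model. Units have latent types $\theta_i$ and periods have latent states $s_t$, both in arbitrary spaces. Given $\theta_i$ and $g_i$, the vector $z_{i,t}(\infty)$ has distribution $K(\cdot\mid\theta_i,s_t)$. Put $K_h(\theta,s)=\int h\,dK(\cdot\mid\theta,s)$. The number of factors on the scale $h$, denoted $r(h)$, is the supremum of the ranks of the finite matrices $[K_h(\theta_j,s_l)]$. Let $\mathcal C$ be the bounded continuous functions that are non-decreasing in each coordinate, with the uniform metric.

**Proposition 1.** *Exactly one of the following holds.*

*(a) The set of $h\in\mathcal C$ with $r(h)<\infty$ is meagre in $\mathcal C$.*

*(b) $r=\sup_{h\in\mathcal H_{\rm all}}r(h)$ is finite, and there are $r$-vectors $f(s)$ and $\gamma(\theta)$, not depending on $h$, such that every $K_h$ has the form $\alpha(\theta,h)'f(s)+\gamma(\theta)'\phi(s,h)$. In particular, (2) holds on $\mathcal H_{\rm all}$.*

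A factor model is thus either confined to a negligible set of scales or of the form (2). Case (b) is a substantive restriction. A researcher who trusts the original scale should use $\mathcal H_{\rm lin}$.

## 3 The estimators

Let $\bar h_{g,t}$ be the average of $h(z_{i,t})$ in group $g$. We consider
$$
\widehat\Delta(h)=\sum_{g=0}^G\sum_{t=1}^T\widehat\omega_g\widehat\lambda_t\bar h_{g,t},\qquad \widehat\omega_0=\widehat\lambda_T=1. \tag{3}
$$
The imputed counterfactual is $\widehat\mu_{0,T}(h)=\bar h_{0,T}-\widehat\Delta(h)$. Both interactive terms in (2) vanish if $\lambda$ annihilates the $f_t$ and $\omega$ annihilates the group means of $\gamma_i$. Balancing observed averages does not generally produce such weights, because each term contaminates the estimation of the other.

### 3.1 Matrix CCE

Let $h_1,h_2,\dots$ be the coordinates of $z$ if $\mathcal H=\mathcal H_{\rm lin}$, and the indicators of lower orthants with rational corners if $\mathcal H=\mathcal H_{\rm all}$. Sample ranks, pseudo-inverses and projections are computed after setting singular values below $\delta_N$ to zero, where $\delta_N\to0$ and $\sqrt N\delta_N\to\infty$. Put $d=2(G+1)T$.

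**Counterfactual estimation procedure.** Go through the integers $1\le a\le T_0$ and $1\le b\le G$ in a fixed order.

1. Draw independent $da\times db$ standard normal matrices $Z_j$, and let $H(z)=\sum_j2^{-j}h_j(z)Z_j$. Arrange the averages $\bar H_{g,t}$ in a block matrix with groups as rows and periods as columns. Let $\widehat{\mathbf A}$ be its control, pre-treatment part, $\widehat{\mathbf B}$ its control, period-$T$ part, and $\widehat{\mathbf C}$ its treated, pre-treatment part.

2. Split $\widehat{\mathbf C}\widehat{\mathbf A}^+$ into square blocks $\widehat\Omega_1,\dots,\widehat\Omega_G$, and $\widehat{\mathbf A}^+\widehat{\mathbf B}$ into square blocks $\widehat\Pi_1,\dots,\widehat\Pi_{T_0}$. Set
$$
\widehat\omega_g=-\operatorname{tr}\widehat\Omega_g/(da),\qquad \widehat\lambda_t=-\operatorname{tr}\widehat\Pi_t/(db).
$$

3. Draw an independent copy $H^*$ of $H$. Form its block matrix, placing $\widehat\mu_{0,T}(H^*)$ in position $(0,T)$. If this matrix has the same rank as its control, pre-treatment part, stop and report (3).

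The value of $d$ is a worst-case bound. Any $H$ satisfying condition (4) below may be used, and step 3 can then be skipped. With $G=1$, $H(z)=z$ and $\widehat{\mathbf A}$ of full row rank, (3) is the total ATT estimator of BBW. The choice $H(z)=z'$ gives a regression version of multiple-outcome synthetic control.

### 3.2 Two alternatives for many factors

The *least squares* estimator takes $p$ and $q$ as given. It fits the means implied by (2) to the untreated averages $\bar z_{g,t}$, subject to Assumption 1 below, and imputes the fitted $\mu_{0,T}(y)$.

The *projection* estimator uses many functions $h_1,\dots,h_L$ and needs neither $p$ nor $q$. Each $h_j$ gives a $GT$-vector of control averages. Let $\widehat R$ be the projection onto the orthogonal complement of these vectors, and take $\widehat\lambda_t$ proportional to $\sum_g\widehat R_{(g,t),(g,T)}$. Obtain $\widehat\omega$ from the pre-treatment averages in the same way, with groups and periods interchanged, and report (3).

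## 4 Identification and asymptotic results

Let $M(h)=[\mu_{g,t}(h)]$ be the $(G+1)\times T$ matrix of untreated means, and $A(h)$ its $G\times T_0$ control, pre-treatment block. We call the linear map $h\mapsto M(h)$ the *array*. The matrices $M(h)$ and $A(h)$ form linear spaces $\mathcal M$ and $\mathcal A$.

A pair of subspaces $(U,V)$ *covers* a space of matrices $\mathcal B$ if $\omega'B\lambda=0$ for all $B\in\mathcal B$, $\omega\perp U$ and $\lambda\perp V$. Model (2) says that $\mathcal M$ has a cover with $\dim U\le q$ and $\dim V\le p$. Here $U$ is spanned by the group means of the coordinates of $\gamma_i$, and $V$ by the paths of the coordinates of $f_t$. Define
$$
c_{a,b}(\mathcal B)=\min\{a\dim U+b\dim V:(U,V)\text{ covers }\mathcal B\}.
$$
This is the cost of the most parsimonious model when the two kinds of factors have prices $a$ and $b$.

**Assumption 1.** Model (2) holds with $p\le T_0$ and $q\le G$. The vector $f_T$ is in the span of $f_1,\dots,f_{T_0}$, and $\mathbb E[\gamma_i\mid g_i=0]$ is in the span of the control group means of $\gamma_i$.

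**Assumption 2.** $c_{a,b}(\mathcal A)=c_{a,b}(\mathcal M)$ for some unknown integers $1\le a\le T_0$ and $1\le b\le G$.

**Assumption 3.** Units are independent and identically distributed, every group has positive probability, and $G$ and $T$ are fixed. If $\mathcal H=\mathcal H_{\rm lin}$, then $\mathbb E\|z_{i,t}\|^2<\infty$.

Assumption 2 says that the treated group and the treatment period bring no new factors. It contains the familiar rank conditions. Suppose, as in BBW, that $q=0$ and the rows of the matrices $A(h)$ span $p\ge1$ dimensions. At prices $(p,1)$ every cover of $\mathcal A$ costs at least $p$, so Assumption 2 holds. The synthetic control case $p=0$ is symmetric.

For the first theorem, fix $p$ and $q$. The ATT is *identified* if all models satisfying Assumption 1 that generate the observed distribution give it the same value. *Generically* means for Lebesgue almost every value of the factors and the group mean loadings. Put
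$$
\xi=\frac{q}{T_0-p},\qquad \zeta=\frac{p}{G-q},
$$
where $0/0=0$ and a positive number divided by zero is infinite.

**Theorem 1.** *Let $\mathcal H=\mathcal H_{\rm lin}$ and let Assumption 1 hold.*

*(a) If $\xi+\zeta<m+1$, the ATT is generically identified. If $\xi+\zeta\le m+1$ and $p/T_0+q/G\le1$, it is generically identified and Assumption 2 holds generically.*

*(b) If $\max\{\xi,\zeta\}>m+1$, the ATT is generically not identified.*

*(c) Suppose that $\max\{\xi,\zeta\}\le m+1$ and $p/T+q/(G+1)\ge1$. The ATT is generically identified if*
$$
(m+1)\big[(T-p)(G+1-q)-1\big]>p(T-p)+q(G+1-q),
$$
*and generically not identified if the opposite strict inequality holds.*

Identification here is global. Parts (b) and (c) imply that it fails generically whenever
$$
\frac{p}{G+1-q}+\frac{q}{T_0+1-p}\ge m+1+\frac1{m+1}.
$$
Thus, in every range, (1) is sharp up to one group, one period and the term $1/(m+1)$.

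The next theorem requires neither genericity nor knowledge of $p$ and $q$. For a matrix $H$ with entries in $\mathcal H$, write $\mathbf M(H)=[\mu_{g,t}(H)]$, and let $\mathbf A(H)$ be its control, pre-treatment part. The analogue of the CCE rank condition is
$$
\operatorname{rank}\mathbf A(H)=\max_{\widetilde H}\operatorname{rank}\mathbf M(\widetilde H), \tag{4}
$$
where $\widetilde H$ ranges over such matrices of the same shape.

**Theorem 2.** *Let $\mathcal H$ be either class.*

*(a) Two arrays that agree outside cell $(0,T)$ and satisfy Assumption 2, possibly at different prices, are equal.*

*(b) Under (4), the population weights of step 2 satisfy $\omega'M(h)\lambda=0$ for every $h\in\mathcal H$.*

*(c) The $H$ of step 1 satisfies (4) with probability one if $c_{a,b}(\mathcal A)=c_{a,b}(\mathcal M)$. Otherwise no $H$ of that shape does.*

With probability tending to one, each estimator is a smooth function $\Psi(\bar w)$ of a sample average. The vector $w_i$ collects the group indicators and their products with the functions being averaged. Let $\widehat\sigma^2(h)$ be the sample variance of $\nabla\Psi(\bar w)'w_i$.

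**Theorem 3.** *Let Assumption 3 hold, and consider one of the following cases.*

*(a) Matrix CCE, under Assumption 2, for almost every draw of the $Z_j$.*

*(b) The projection estimator, under Assumption 1 with $p<T_0$ and $q<G$, when $M(h_1),\dots,M(h_L)$ span all matrices covered by the model's $(U,V)$.*

*(c) Least squares, with $h=y$, at generic parameter values, whenever the ATT is generically identified.*

*Then, as $N\to\infty$,*
$$
\sqrt N\big(\widehat\Delta(h)-\Delta(h)\big)\to_dN(0,\sigma^2(h)),\qquad \widehat\sigma^2(h)\to_p\sigma^2(h).
$$
*The variance is positive unless, in group 0, $h(z_{i,T})$ is a function of the pre-treatment data.*

The spanning condition in (b) holds for almost all matrices $M(h_j)$ covered by $(U,V)$ once $L\ge(G+1)T$.

**Corollary 1.** *Let $\mathcal H=\mathcal H_{\rm all}$ in case (a) or (b). Let $F(c)=\mu_{0,T}(1\{y\le c\})$, and let $\widehat F$ be its imputed version. Then $\sqrt N(\widehat F-F)$ converges weakly in $\ell^\infty(\mathbb R)$ to a centered Gaussian process. If all cell distributions of $y$ are continuous and $F$ has a positive derivative at its $\pi$-quantile, then $\inf\{c:\widehat F(c)\ge\pi\}$ is $\sqrt N$-consistent and asymptotically normal.*

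## 5 Illustration

Take $T_0=6$, $G=10$ and $m=3$. Using $j$ of the four variables as CCE proxies requires $p+jq\le T_0$. Using them as synthetic control outcomes requires $q+jp\le\min\{G,jT_0\}$. The table reports the largest admissible $q$.

| | $p=1$ | $p=2$ | $p=3$ | $p=4$ | $p=5$ |
|---|---|---|---|---|---|
| Best of these methods, over all $j$ | 8 | 6 | 4 | 2 | 1 |
| Matrix CCE, by Theorem 1(a) | 8 | 6 | 5 | 3 | 1 |
| Exact frontier, by Theorem 1 | 9 | 9 | 8 | 7 | 4 |

Six pre-treatment periods can thus support eleven factors in the outcome. Least squares attains the last row, and identification fails generically if any entry in that row is raised.

## 6 Conclusion

The number of factors that a short panel can accommodate is not bounded by its length. Periods, groups and covariates substitute for one another as in (1), and normal inference is available up to the identification threshold.

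Some questions remain. Theorem 1 does not settle equality in part (c), or the band between the sufficient and necessary conditions when $p/T+q/(G+1)<1$. The limit theory is pointwise and does not cover weak factors. We have not studied finite-sample performance.

## Appendix: Proofs

Let $e_0$ and $e_T$ be the unit vectors of the treated group and the last period. The span conditions in Assumption 1 read $e_0\notin U$ and $e_T\notin V$. Let $U_c$ and $V_0$ be the images of $U$ and $V$ when these coordinates are deleted. Shorter vectors are padded with a zero when needed. We repeatedly use the following fact.

**(F)** Suppose two arrays agree outside cell $(0,T)$ and have covers $(U,V)$ and $(\tilde U,\tilde V)$ with $e_0\notin U+\tilde U$ and $e_T\notin V+\tilde V$. Then they are equal.

Indeed, there are $\omega\perp U+\tilde U$ and $\lambda\perp V+\tilde V$ with $\omega_0=\lambda_T=1$, and both arrays satisfy $\omega'M(h)\lambda=0$.

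### A.1 Proposition 1 and Theorem 2

**Lemma 1** (Flanders, 1962). *Let $B_*$ have maximal rank in a linear space $\mathcal B$. If $\omega'B_*=0$ and $B_*\lambda=0$, then $\omega'B\lambda=0$ for all $B\in\mathcal B$.*

*Proof.* Choose $P,Q$ with $P'B_*Q=I_r$, where $r=\operatorname{rank}B_*$. The determinant of $[P,\omega]'(B_*+\epsilon B)[Q,\lambda]$ vanishes identically and equals $\epsilon\,\omega'B\lambda+O(\epsilon^2)$. ∎

**Lemma 2.** *Let $\mathcal B$ be a space of $n_1\times n_2$ matrices and let $d\ge an_1+bn_2$. The maximal rank in $\mathcal B\otimes\mathbb R^{da\times db}$ is $d\,c_{a,b}(\mathcal B)$.*

*Proof.* We use the following known result. If a real space $\mathcal D$ of $n\times n$ matrices has $c_{1,1}(\mathcal D)=n$, then $\mathcal D\otimes\mathbb R^{d\times d}$ contains an invertible matrix for every $d\ge n$. Fortin and Reutenauer (2004) show that the hypothesis means invertibility over the free skew field, and Derksen and Makam (2017) give the bound on $d$.

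Put $\mathcal B_1=\mathcal B\otimes\mathbb R^{a\times b}$. Suppose subspaces $P,Q$ satisfy $P'\mathcal B_1Q=0$. Taking elementary matrices in the second factor shows that $P\subset P_0\otimes\mathbb R^a$ and $Q\subset Q_0\otimes\mathbb R^b$ for some $P_0,Q_0$ with $P_0'\mathcal BQ_0=0$. Conversely, any such $P_0,Q_0$ give an annihilating pair for $\mathcal B_1$. Hence $c_{1,1}(\mathcal B_1)=c_{a,b}(\mathcal B)=:c$, and all ranks are at most $dc$.

Border $\mathcal B_1$ with $bn_2-c$ unrestricted rows and $an_1-c$ unrestricted columns. This gives a square space $\mathcal D$ of size $n=an_1+bn_2-c$. Non-zero subspaces with $P'\mathcal DQ=0$ must vanish on the new coordinates, so $\dim P+\dim Q\le n$. Thus $c_{1,1}(\mathcal D)=n$. Deleting the border from an invertible element of $\mathcal D\otimes\mathbb R^{d\times d}$ leaves rank at least $dc$. ∎

**Proof of Proposition 1.** Since $\mathcal C$ is complete, (a) and (b) exclude each other. Suppose (a) fails. The sets $\{h\in\mathcal C:r(h)\le n\}$ are closed, so one of them has an interior point $h_0$.

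Let $h_1,h_2\in\mathcal C$. The minors of order $n+1$ associated with $h_0+t_1h_1+t_2h_2$ are polynomials that vanish for small $t_1,t_2\ge0$, and hence identically. Letting $t_1=-t_2\to\infty$ gives $r(h_1-h_2)\le n$. Every smooth compactly supported function is such a difference, as adding a large multiple of $\sum_j\arctan z_j$ shows. Each minor involves finitely many measures, so $L^1$ approximation gives $r(h)\le n$ on $\mathcal H_{\rm all}$.

Choose $h_*$ with $r(h_*)=r$, and points such that $B=[K_{h_*}(\theta_j,s_l)]_{j,l\le r}$ is invertible. Set $\gamma(\theta)'=[K_{h_*}(\theta,s_l)]_lB^{-1}$ and $f(s)=B^{-1}[K_{h_*}(\theta_j,s)]_j$. Bordering $B$ with row $\theta$ and column $s$ gives a matrix of maximal rank $r$, with null vectors $[-\gamma(\theta)',1]$ and $[-f(s)',1]'$. By Lemma 1,
$$
K_h(\theta,s)=\sum_lK_h(\theta,s_l)f_l(s)+\sum_j\gamma_j(\theta)\Big[K_h(\theta_j,s)-\sum_lK_h(\theta_j,s_l)f_l(s)\Big].
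$$
This is (b). ∎

**Proof of Theorem 2.** (a) Write costs as $\rho\dim U+\dim V$ with $\rho=a/b$. Let $(U,V)$ and $(\tilde U,\tilde V)$ be cheapest covers of the two arrays, at ratios $\rho\ge\tilde\rho$. Deleting a row or column maps covers to covers and cannot raise their cost. By Assumption 2, $(U_c,V)$ and $(\tilde U_c,\tilde V)$ are therefore cheapest covers of the common control rows. Each costs as much as a cheapest cover of $\mathcal A$ at its own ratio.

The pairs $(U_c\cap\tilde U_c,V+\tilde V)$ and $(U_c+\tilde U_c,V\cap\tilde V)$ also cover the control rows. This is the uncrossing step familiar from Harder–Narasimhan filtrations. Put $u=\dim U_c-\dim(U_c\cap\tilde U_c)$ and $v=\dim(V+\tilde V)-\dim V$. Optimality gives $\rho u\le v\le\tilde\rho u$, so $v=\rho u$ and the first pair is also cheapest at ratio $\rho$.

If $e_T\in V+\tilde V$, deleting the last column would give a cover of $\mathcal A$ below the minimal cost. Hence $e_T\notin V+\tilde V$. Transposing gives $e_0\notin U+\tilde U$, and (F) applies.

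(b) Condition (4) implies $\operatorname{rank}\mathbf M(H)=\operatorname{rank}\mathbf A(H)$. Hence $[I,-\mathbf{CA}^+]$ annihilates $\mathbf M(H)$ from the left, and $[-(\mathbf A^+\mathbf B)',I]'$ annihilates it from the right. Call their square blocks $P_g$ and $Q_t$. Applying Lemma 1 to $\mathbf M(hZ)$ shows that the linear map
$$
Z\mapsto\sum_{g,t}\mu_{g,t}(h)P_gZQ_t
$$
is zero. Its trace is $\sum_{g,t}\mu_{g,t}(h)\operatorname{tr}P_g\operatorname{tr}Q_t$, a positive multiple of $\omega'M(h)\lambda$.

(c) The $M(h_j)$ span $\mathcal M$. For $\mathcal H_{\rm all}$ this is because a signed measure vanishing on all rational orthants is zero. Thus $\mathbf M(H)$ and $\mathbf A(H)$ are Gaussian with full support in $\mathcal M\otimes\mathbb R^{da\times db}$ and $\mathcal A\otimes\mathbb R^{da\times db}$. They have maximal rank almost surely. Lemma 2 gives both claims. ∎

### A.2 Theorem 1

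Write $k=m+1$. The phrase "by counting" refers to the following fact: a semi-algebraic $D$-dimensional family of linear subspaces, each of codimension greater than $D$, has a union of measure zero.

A *subpair* of a tuple $X=(X_1,\dots,X_k)$ is a pair of subspaces $(E,U)$ with $X_jE\subset U$ for all $j$. Thus $(U,V)$ is a cover exactly when $(V^\perp,U)$ is a subpair. A subpair of codimensions $(u,v)$ gives a subpair of the transposed tuple of dimensions $(v,u)$.

**Lemma 3.** *Let $n,q\ge1$ and $\xi=q/n$. For almost every tuple of $q\times n$ matrices, every subpair of dimensions $(u,v)$ satisfies $v\ge\xi u$ or $v>(k-1/\xi)u$. In particular, $v\ge\psi(\xi)u$, where $\psi(\xi)=\min\{\xi,k-1/\xi\}$.*

*Proof.* By counting, $u(n-u)+v(q-v)\ge ku(q-v)$. If $v<\xi u$, then $u>0$ and $q-v>\xi(n-u)$. Dividing by $u(q-v)$ gives $v/u>k-1/\xi$. ∎

Now consider tuples of $(q+l)\times(n+p)$ matrices with a given subpair $(E,U)$ of dimensions $(n,q)$. In adapted bases they are
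$$
\begin{bmatrix}X_j&*\\0&Y_j\end{bmatrix},\qquad X_j\in\mathbb R^{q\times n},\quad Y_j\in\mathbb R^{l\times p}. \tag{5}
$$
Assume $n,l,p,q\ge1$, and put $\xi=q/n$ and $\zeta=p/l$. Any other subpair $(\tilde E,\tilde U)$ yields the subpair $(E\cap\tilde E,U\cap\tilde U)$ of $X$ and the subpair $((E+\tilde E)/E,(U+\tilde U)/U)$ of $Y$.

Suppose $(\tilde E,\tilde U)$ also has dimensions $(n,q)$. The first of these subpairs then has some codimensions $(u,v)$, and the second has dimensions $(u,v)$. Call $(u,v)$ the *position* of $(\tilde E,\tilde U)$. The pairs of subspaces in this position form a family of dimension
$$
D=u(n-u)+up+v(l-v)+vq.
$$
Requiring one of them to be a subpair imposes
$$
\kappa=nl-(n-u)(l-v)
$$
new linear conditions on each matrix, because $\tilde U^\perp\otimes\tilde E$ meets $U^\perp\otimes E$ in $(U+\tilde U)^\perp\otimes(E\cap\tilde E)$. Note that $\kappa>0$ unless $u=v=0$. Expanding gives
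$$
D-(\xi+\zeta)\kappa=(\xi+\zeta)(n-u)(l-v)-(q-v)(l-v)-(p-u)(n-u).
$$
For almost every tuple, Lemma 3 gives $q-v\ge\psi(\xi)(n-u)$ and $p-u\ge\psi(\zeta)(l-v)$. So we need only consider positions with
$$
D-k\kappa\le[\xi-\psi(\xi)+\zeta-\psi(\zeta)](n-u)(l-v)+(\xi+\zeta-k)\kappa. \tag{6}
$$

**Lemma 4.** *Let $\xi\zeta\ge1$. Define $\mathcal L(P,Q)=(QX_j+Y_jP)_{j\le k}$ for $P\in\mathbb R^{p\times n}$ and $Q\in\mathbb R^{l\times q}$. The following hold for almost every tuple (5).*

*(a) If $\xi+\zeta<k$, then $(E,U)$ is the only subpair of dimensions $(n,q)$, and $\mathcal L$ is injective.*

*(b) If $\xi+\zeta\ge k$, then $\mathcal L$ is surjective.*

*Proof.* (a) Here $\psi(\xi)=\xi$ and $\psi(\zeta)=\zeta$. By (6), $D<k\kappa$ unless $u=v=0$, and uniqueness follows by counting.

Suppose $\mathcal L(P,Q)=0$, where $P,Q$ have ranks $(u,v)\ne(0,0)$. Their kernels form a subpair of $X$ of codimensions $(u,v)$, and their images form a subpair of $Y$ of dimensions $(u,v)$. So again $D<k\kappa$. Such $(P,Q)$ form a family of dimension $D$, and each imposes $\kappa$ conditions on each $(X_j,Y_j)$. Counting excludes them.

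(b) If $\mathcal L$ is not surjective, there are $n\times l$ matrices $W_j$, not all zero, with $\sum_jX_jW_j=0$ and $\sum_jW_jY_j=0$. Let their columns span a space $E_1$ of dimension $u$, and their rows a space of dimension $v$.

The map $(w_j)\mapsto\sum_jX_jw_j$ on $E_1^k$ has a kernel of dimension at least $v$. Lemma 3 gives $ku-v\ge\psi(\xi)u$, so $v\le\max\{k-\xi,1/\xi\}u\le\zeta u$. Symmetrically, $u\le\xi v$.

Such tuples $W$ of unit norm form a family of dimension at most $u(n-u)+v(l-v)+kuv-1$. Each imposes $qv+pu$ conditions on $(X,Y)$. Since $k\le\xi+\zeta$, the first number minus the second is at most
$$
(n-u)(u-\xi v)+(l-v)(v-\zeta u)-1<0.
$$
Counting completes the proof. ∎

**Lemma 5.** *Let $\xi\zeta\le1$ and $\xi+\zeta\le k$. For almost every tuple (5), there are integer prices $1\le a\le p$ and $1\le b\le l$ at which $(U,E^\perp)$ is a cheapest cover.*

*Proof.* Let $\sigma$ be the minimum of $v/u$ over subpairs of $Y$ of dimensions $(u,v)$ with $u>0$. By Lemma 3, $\sigma\ge\min\{1/\zeta,k-\zeta\}\ge\xi$. Let $\tau$ be the maximum of $v/u$ over subpairs of $X$ of codimensions $(u,v)\ne(0,0)$. By Lemma 3 for the transposed tuple, $\tau$ is finite, and $\tau>\xi$ implies $1/\tau>k-\xi$.

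Suppose $\tau>\sigma$, so that $\sigma+1/\tau>k$. Let $X^\circ$ be the tuple induced on a quotient of $X$ attaining $\tau$, with dimensions $(u_1,v_1)$. Let $Y^\circ$ be the restriction of $Y$ to a subpair attaining $\sigma$, with dimensions $(u_2,v_2)$. The system $QY_j^\circ=X_j^\circ P$ has $ku_2v_1$ equations and
$$
u_1u_2+v_1v_2=(\sigma+1/\tau)u_2v_1
$$
unknowns. It therefore has a non-zero solution $(P,Q)$, with ranks $(u,v)$.

The kernels form a subpair of $Y$, so $v_2-v\ge\sigma(u_2-u)$. The cokernels form a quotient of $X$, so $v_1-v\le\tau(u_1-u)$. Thus $\tau u\le v\le\sigma u$, which forces $u=v=0$. This contradiction proves $\tau\le\sigma$.

Take $(a,b)$ to be the dimensions of a subpair attaining $\sigma$. Any cover yields a subpair of $X$ of codimensions $(u,v)$ and a subpair of $Y$ of dimensions $(\tilde u,\tilde v)$. Its cost is
$$
aq+bp+a[(\sigma u-v)+(\tilde v-\sigma\tilde u)]\ge aq+bp.\qquad ∎
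$$

**Proof of Theorem 1.** Represent the array by $M_1=M(y),M_2,\dots,M_k$, one matrix for each coordinate of $z$. Identification depends only on this tuple. Indeed, any other tuple in the model with the same observed cells can be generated without changing the observed distribution. One shifts $z_{i,T}(\infty)$ in group 0, gives each unit its group's loadings, and defines the errors as residuals.

Covers can be enlarged while keeping $e_0\notin U$ and $e_T\notin V$. We may therefore assume that competing covers have $\dim\tilde U=q$ and $\dim\tilde V=p$. Fix such a pair $(U,V)$ for the true tuple, and let $\mathcal S$ be the space of all matrices it covers. By Fubini's theorem it suffices to prove each claim for almost every tuple in $\mathcal S^k$.

Put $n=T_0-p$, $l=G-q$, $\bar\xi=q/(n+1)$ and $\bar\zeta=p/(l+1)$. For $p,q,n,l\ge1$, the condition $p/T_0+q/G\le1$ is $\xi\zeta\le1$. The condition $p/T+q/(G+1)\ge1$ is $\bar\xi\bar\zeta\ge1$. Choose $\omega\perp U$ and $\lambda\perp V$ with $\omega_0=\lambda_T=1$, so that
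$$
U^\perp=U_c^\perp\oplus\mathbb R\omega,\qquad V^\perp=V_0^\perp\oplus\mathbb R\lambda.
$$

*Step 1: the cover of the block determines the full cover.* Let $p,q\ge1$ and $\xi,\zeta\le k$. Suppose a competing cover has $\tilde U_c=U_c$ and $\tilde V_0=V_0$. The control rows give $A_j(\tilde\lambda-\lambda)\in U_c$ for all $j$. Writing the $A_j$ as in (5), the $V_0$-component of $\tilde\lambda-\lambda$ is annihilated by every $Y_j$. Since $kl\ge p$, it is zero for almost every tuple. Hence $\tilde V=V$, and symmetrically $\tilde U=U$.

*Step 2: part (a).* Suppose first that $\xi+\zeta\le k$ and $p/T_0+q/G\le1$. We claim that generically $c_{a,b}(\mathcal A)=aq+bp$ at some admissible prices. For $p,q\ge1$ this is Lemma 5. For $q=0<p$, the $kG\ge p$ rows of the $A_j$ generically span $V_0$, and prices $(p,1)$ work. The case $p=0<q$ is symmetric, and $p=q=0$ is trivial.

The true tuple and every competitor have covers of cost $aq+bp$. So all satisfy Assumption 2, and Theorem 2(a) applies.

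In the remaining case, $\xi\zeta>1$ and $\xi+\zeta<k$. Lemma 4(a) shows that the block has a unique cover of these dimensions. Step 1 and (F) give identification.

*Step 3: part (b).* By symmetry let $q>kn$. The spaces $A_jV_0^\perp$ span a proper subspace $J$ of $U_c$. The control part of $M_1\lambda$ varies freely in $U_c$, so its component $\eta$ orthogonal to $J$ is generically non-zero.

Subtract $\|\eta\|^2$ from cell $(0,T)$ of $M_1$. More generally, set $\tilde M_j=M_j-(\eta'M_j\lambda)e_0e_T'$ for every $j$. This tuple is covered by $(\tilde U,V)$, where $\tilde U^\perp=U_c^\perp\oplus\mathbb R(\omega+\eta)$. It satisfies Assumption 1 and has a different ATT.

*Step 4: sufficiency in (c).* By (F) and symmetry, it is enough to exclude competing covers with $e_T\in V+\tilde V$. For these, $V^\perp\cap\tilde V^\perp=V_0^\perp\cap\tilde V_0^\perp$.

The pre-treatment columns of the $M_j$ have the form (5), with $l+1$ and $\bar\zeta$ in place of $l$ and $\zeta$. The competitor gives them the subpair $(\tilde V_0^\perp,\tilde U)$. Let $(u,v)$ be its position, with corresponding $D$ and $\kappa$. Position $(0,0)$ is excluded by Step 1, which would give $\tilde V=V$.

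Choosing $\tilde\lambda$ modulo $\tilde V_0^\perp$ adds $p$ parameters. The competing covers therefore form a family of dimension at most $D+p$. Each requires every $M_j$ to be orthogonal to the elements of $\tilde U^\perp\otimes\tilde V^\perp$ with zero $(0,T)$ entry. This imposes at least
$$
(n+1)(l+1)-1-(n-u)(l+1-v)=\kappa+l
$$
new conditions on each matrix. By counting, it suffices to show that $D+p<k(\kappa+l)$.

The inequality in (c) implies $k>\bar\xi+\bar\zeta$. Together with $\bar\xi\bar\zeta\ge1$, this gives $\psi(\bar\zeta)=\bar\zeta$ and $\xi-\psi(\xi)\le\max\{0,\xi+\bar\zeta-k\}$. If $\xi+\bar\zeta<k$, then (6) gives $D<k\kappa$, and $p\le kl$ by assumption. Otherwise (6) gives $D-k\kappa\le(\xi+\bar\zeta-k)n(l+1)$. In that case
$$
D+p-k(\kappa+l)\le q(l+1)+p(n+1)-k[(n+1)(l+1)-1]<0.
$$

*Step 5: necessity in (c).* Let $I$ be the semi-algebraic set of tuples in the model at which all $k$ missing entries are identified. Deleting these entries is injective on $I$. So $I$ has codimension at least $k$ in the space of all tuples.

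The set $I$ is invariant under $M_j\mapsto O_1M_jO_2'$ for invertible $O_1,O_2$ with $O_1e_0=e_0$ and $O_2e_T=e_T$. Differentiate this map in $(O_1,O_2,M)$ at the identity matrices and a tuple $M\in\mathcal S^k$. Since $e_0\notin U$ and $e_T\notin V$, the perturbations of $O_1$ on $U$ and of $O_2$ on $V$ are unrestricted. The image of the derivative therefore contains $\mathcal S^k$, and modulo $\mathcal S^k$ it is the image of $\mathcal L$ for the full matrices.

By Lemma 4, applied with $\bar\xi$ and $\bar\zeta$, the codimension of this image is generically
$$
\max\{0,\;k(n+1)(l+1)-q(l+1)-p(n+1)\}<k.
$$
If $I$ contained an open subset of $\mathcal S^k$, it would thus have codimension less than $k$. Hence the semi-algebraic set $I\cap\mathcal S^k$ is null.

So almost every tuple admits a non-zero change in its vector of missing entries. Orthogonal recombinations of the $k$ matrices preserve the model and Lebesgue measure, and they rotate this change. Almost every rotation makes its first coordinate non-zero. By Fubini's theorem, $\mu_{0,T}(y)$ is generically not identified.

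*Step 6: the bound following the theorem.* Let $\bar\xi+\bar\zeta\ge k+1/k$. If $\bar\xi\bar\zeta\ge1$, then (b) or the second half of (c) applies. Otherwise $s=\max\{\bar\xi,\bar\zeta\}\ge1$ satisfies $s+1/s>k+1/k$. So $s>k$, and (b) applies. ∎

### A.3 Theorem 3 and Corollary 1

**Proof of Theorem 3.** Cell averages are $\sqrt N$-consistent. By Weyl's inequality, the thresholded ranks equal the population ranks with probability tending to one. Near a matrix of rank $r$, the rank-$r$ truncated pseudo-inverse and the associated projections are smooth. We show in each case that the estimator is a smooth function of averages with the correct population value.

(a) Condition on the draws. For each $(a,b)$, let $\widetilde{\mathcal M}$ be the space of the array completed with the population weights of step 2. Since $H^*$ is independent of these weights, it almost surely attains the maximal ranks in Lemma 2. So, with probability tending to one, step 3 accepts exactly when $c_{a,b}(\widetilde{\mathcal M})=c_{a,b}(\mathcal A)$.

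By Theorem 2(a), an accepted completion is the true array, so its weights satisfy $\omega'M(h)\lambda=0$ for all $h$. By Theorem 2(b) and (c), the prices in Assumption 2 are accepted. There are finitely many candidates. The procedure therefore stops at a fixed valid one with probability tending to one.

(b) The population control vectors have orthogonal complement $U_c^\perp\otimes V^\perp$. Hence $R=P\otimes Q$, where $P$ and $Q$ project onto $U_c^\perp$ and $V^\perp$. Here $\operatorname{tr}P\ge G-q>0$, and $e_T'Qe_T>0$ because $e_T\notin V$. So $\lambda=Qe_T/(e_T'Qe_T)$ is orthogonal to $V$. Symmetrically, $\omega\perp U$.

(c) The observed means are a polynomial function of the parameters. Let $\mathcal O$ be the set of their values and $\mathcal Z$ its Zariski closure. Let $\mathcal O_1\subset\mathcal O$ be the set on which $\mu_{0,T}(y)$ is unique. Both $\mathcal O_1$ and this function on it are semi-algebraic.

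By semi-algebraic stratification (Bochnak, Coste and Roy, 1998), there is an algebraic subset of $\mathcal Z$ of smaller dimension outside which $\mathcal Z$ is a manifold, $\mathcal O_1$ is open in $\mathcal Z$, and the function is smooth. The preimage of this subset is a proper algebraic set of parameters, and hence null. Near a generic true value, $\mathcal O$ therefore coincides with the manifold $\mathcal Z$. Least squares is the nearest-point projection onto this manifold followed by a smooth function.

In all three cases, the central limit theorem and the delta method give the limit distribution. The law of large numbers and continuity of $\nabla\Psi$ give $\widehat\sigma^2(h)\to_p\sigma^2(h)$. Within group 0, the influence function is a non-zero multiple of $h(z_{i,T})$ plus a function of the pre-treatment data. This gives the positivity claim. ∎

**Proof of Corollary 1.** Let $F_{g,t}$ and $\widehat F_{g,t}$ be the population and empirical cell distribution functions. Uniformly on $\mathbb R$,
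$$
\widehat F-F=-\sum_{(g,t)\ne(0,T)}\big[\omega_g\lambda_t(\widehat F_{g,t}-F_{g,t})+(\widehat\omega_g\widehat\lambda_t-\omega_g\lambda_t)F_{g,t}\big]+o_p(N^{-1/2}).
$$
The weights are asymptotically linear, so Donsker's theorem gives the first claim.

Let $c_\pi$ be the $\pi$-quantile. Uniform $\sqrt N$-consistency places its estimator within $O_p(N^{-1/2})$ of $c_\pi$. By asymptotic equicontinuity, uniformly over bounded $s$,
$$
\sqrt N\big[\widehat F(c_\pi+s/\sqrt N)-\pi\big]=F'(c_\pi)s+\sqrt N(\widehat F-F)(c_\pi)+o_p(1).
$$
The estimation error is therefore $-(\widehat F-F)(c_\pi)/F'(c_\pi)+o_p(N^{-1/2})$. ∎

## References

Arkhangelsky, D., S. Athey, D. Hirshberg, G. Imbens and S. Wager (2021). Synthetic difference-in-differences. *American Economic Review* 111.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Brown, N. and K. Butts (2025). Dynamic treatment effect estimation with interactive fixed effects and short panels. *Journal of Econometrics*.

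Brown, N., K. Butts and J. Westerlund (2023). Simple difference-in-differences estimation in fixed-$T$ panels. arXiv:2301.11358.

Callaway, B. and S. Karami (2023). Treatment effects in interactive fixed effects models with a small number of time periods. *Journal of Econometrics* 233.

Callaway, B. and E. Tsyawo (2023). Treatment effects in staggered adoption designs with non-parallel trends. Working paper.

Derksen, H. and V. Makam (2017). Polynomial degree bounds for matrix semi-invariants. *Advances in Mathematics* 310.

Flanders, H. (1962). On spaces of linear transformations with bounded rank. *Journal of the London Mathematical Society* 37.

Fortin, M. and C. Reutenauer (2004). Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. *Séminaire Lotharingien de Combinatoire* 52.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

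Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. *Econometrica* 74.

Reineke, M. (2022). Dimension expanders via quiver representations. arXiv:2202.07334.

Roth, J. and P. Sant'Anna (2023). When is parallel trends sensitive to functional form? *Econometrica* 91.

Schofield, A. (1992). General representations of quivers. *Proceedings of the London Mathematical Society* 65.

Sun, L., E. Ben-Michael and A. Feller (2023). Using multiple outcomes to improve the synthetic control method. arXiv:2311.16260.

Tian, W., S. Lee and V. Panchenko (2023). Synthetic controls with multiple outcomes. Working paper.

Yuan, C., Z. Gao, X. He, W. Huang and J. Guo (2023). Two-way dynamic factor models for high-dimensional matrix-valued time series. *Journal of the Royal Statistical Society B* 85.
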